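\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\oH}{\overline H}
\newcommand{\oF}{\overline F}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Howe's conjecture and discrete series for Kac--Moody groups]{Howe's conjecture and the discrete series of Kac--Moody groups}
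\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a maximal split Kac--Moody group over a finite field. He and Schremmer recently determined the cocenter of its Iwahori--Hecke algebra. We pass to the full Hecke algebra of $G$ and prove, for every generalized Cartan matrix, two of the finiteness theorems that underlie harmonic analysis on reductive $p$-adic groups.

The first is Howe's conjecture on invariant distributions. It follows from a Newton decomposition of the cocenter at each depth, with finitely generated components. The second is Harish-Chandra's finiteness theorem: only finitely many discrete series representations have a nonzero vector fixed by a given compact open subgroup. More precisely, every discrete series representation is a virtual sum of representations induced from compact parabolic subgroups. Consequently, suitably normalized formal degrees are rational numbers with an explicit common denominator.

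The proofs use filtration subgroups indexed by the Tits cone, a heat flow on that cone, and an averaging of contractions of the building against matrix coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From the Iwahori level to all levels}
Let $G$ be a maximal split Kac--Moody group over a finite field $\mathbb F_q$ of characteristic $p$. It is a totally disconnected locally compact group with a compact open Borel subgroup $B$ and Weyl group $W$. He and Schremmer \cite{HS} proved that the cocenter of the Hecke algebra of $B$-biinvariant functions has a basis indexed by the conjugacy classes of $W$. Their proof uses orbital integrals on $G$, and is a first step towards invariant harmonic analysis on these groups.

The Iwahori--Hecke algebra only sees representations with $B$-fixed vectors. The characters of all other admissible representations are linear forms on the cocenter $\oH=H/[H,H]$ of the full Hecke algebra $H=C_c^\infty(G)$. These linear forms are the invariant distributions on $G$. For reductive $p$-adic groups their study rests on a finiteness property conjectured by Howe \cite{Ho}. We prove it for all Kac--Moody types.

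\begin{alphatheorem}[Howe's conjecture]\label{thm:A}
Let $\Omega\subseteq G$ be compact and let $K\subseteq G$ be a compact open subgroup. Consider the invariant distributions, with values in a field of characteristic different from $p$, whose support lies in the closure of $\bigcup_{g\in G}g\Omega g^{-1}$. Their restrictions to $C_c(G/K)$ form a finite-dimensional space.
\end{alphatheorem}

Behind this statement is a structure theorem for the cocenter. Put $\ell(g)=\ell(w)$ for $g\in BwB$, and
\[
\lambda(g)=\lim_{n\to\infty}\ell(g^n)/n,\qquad G_n=\{g\in G\mid \lambda(g)=n\}.
\]
The function $\lambda$ is invariant under conjugation. For a loop group it measures the length of the Newton point. Let $\oH_n$ be the image in $\oH$ of the functions supported in $G_n$. In \S\ref{sec:hecke} we define a depth filtration $(\oH^c)_{c>0}$ of $\oH$, which grows as $c$ decreases. For each $K$, the image of $C_c(G/K)$ lies in some $\oH^c$.

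\begin{alphatheorem}[Cf.\ Theorem \ref{thm:gen}]\label{thm:B}
Take coefficients in any commutative $\BZ[1/p]$-algebra. The sets $G_n$, $n\in\BZ_{\ge0}$, are open and partition $G$. For every $c>0$,
\[
\oH^c=\bigoplus_{n\ge0}\bigl(\oH^c\cap\oH_n\bigr),
\]
and each summand is a finitely generated module.
\end{alphatheorem}

\subsection{The discrete series}
A \emph{discrete series representation} is an irreducible unitary representation with square integrable matrix coefficients. For large $q$, the Steinberg representation is an example; see \cite{DJ}. Write $d(\pi)$ for the formal degree, and let $N_q$ be the least common multiple of the integers $\sum_{w\in W_J}q^{\ell(w)}$, where $W_J$ runs over the finite standard parabolic subgroups of $W$.

\begin{alphatheorem}\label{thm:C}
Let $\pi$ be a discrete series representation of $G$. There is a unitary equivalence $\pi\oplus\Pi^-\cong\Pi^+$, where $\Pi^\pm$ are finite direct sums of representations unitarily induced from finite-dimensional smooth representations of compact parabolic subgroups. Moreover:
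\begin{enumerate}
\item \textup{(Formal degrees)} The number $N_q\vol(B)\,d(\pi)$ is a positive integer.
\item \textup{(Finiteness)} For every compact open subgroup $K$,
\[
\sum_{\pi'}\dim(\pi')^K\le N_q\,\frac{\vol(B)}{\vol(K)},
\]
where $\pi'$ runs over the equivalence classes of discrete series representations.
\item \textup{(Orthogonality)} There is a function $f_\pi\in C_c^\infty(G_0)$ with $f_\pi(1)=d(\pi)$ and $\tr\pi'(f_\pi)=\delta_{\pi,\pi'}$ for all such $\pi'$. In particular, the characters of the discrete series are linearly independent on $G_0$.
\end{enumerate}
\end{alphatheorem}

\subsection{Earlier methods and their obstructions}
The status of these results depends on the type of $G$.

\begin{enumerate}
\item \textbf{Finite type.} The group $G$ is finite, and the theorems are elementary.

\item \textbf{Affine type.} Here $G$ is essentially a reductive group over $\mathbb F_q(\!(t)\!)$. For reductive groups over local fields, Howe's conjecture is a theorem of Clozel \cite{Cl} in characteristic zero and of Barbasch--Moy \cite{BM} in general. He \cite{He} deduced it from a Newton decomposition of the cocenter, which is the model for Theorem \ref{thm:B}. The finiteness of the discrete series is due to Harish-Chandra; see \cite{Wa}. For formal degrees and Euler--Poincar\'e functions see Vign\'eras \cite{Vi}, Schneider--Stuhler \cite{SS}, Meyer \cite{Me} and Opdam--Solleveld \cite{OS}.

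\item \textbf{Indefinite type.} Marquis \cite{Ma21} established the reduction theory for conjugacy classes of $W$, and \cite{HS} settles the cocenter at the Iwahori level. Hristova and Rumynin \cite{HR} studied coefficient systems on the Davis building. To our knowledge, Theorems \ref{thm:A}--\ref{thm:C} are new in this generality.
\end{enumerate}

Two things stand in the way of the affine arguments. The reduction in \cite{He} lifts every cyclic shift in $W$ to the congruence subgroups of the Iwahori subgroup. This works because the level sets $\alpha=n$ of the real roots are again walls of the affine apartment, which is not so in indefinite type. The arguments for the discrete series use Jacquet modules or the Schwartz algebra, and neither theory is at our disposal.

\subsection{Overview of the proof}
\begin{itemize}
\item \textbf{Filtration subgroups (Section \ref{sec:filtration}).} We realize the building by means of the interior of the Tits cone. Following Moy--Prasad \cite{MP}, we attach to each point $x$ a compact open subgroup $K_x$, built from the real and imaginary roots with $\alpha(x)>1$. Along a straight segment these groups have the factorization property that is central to \cite{SS,MS}. The imaginary roots cut out convex regions in which the $K_x$ fall into finitely many conjugacy classes.

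\item \textbf{A heat flow (Section \ref{sec:flow}).} In the cocenter, the factorization lets us move the base point of a coset $gK_x$ along the segment from $x$ to $gx$. Iteration produces a discrete heat flow, which we show reaches an axis up to an arbitrarily small error. This is a relative of the gradient flow of He--Nie \cite{HN}. The notion of an axis and the division of roots into periodic, even and odd ones come from Krammer \cite{Kr}. Theorems \ref{thm:A} and \ref{thm:B} follow in Section \ref{sec:newton}.

\item \textbf{Averaged contractions (Section \ref{sec:ds}).} We construct contractions of the building with bounded coefficients, as Bestvina and Savin \cite{BS} did for affine buildings. Averaging them against a matrix coefficient of $\pi$ gives an equivariant square summable homotopy on a complex of Schneider--Stuhler type. Nothing is needed about the matrix coefficients beyond the Schur orthogonality relations.
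\end{itemize}

\section{Kac--Moody groups and filtration subgroups}\label{sec:filtration}

\subsection{Roots and the Tits cone}
Fix a Kac--Moody root datum with simple roots $(\alpha_i)_{i\in I}$, $I$ finite. No symmetrizability is assumed. Let $\Delta\subseteq Q=\bigoplus_i\BZ\alpha_i$ be the set of all roots, $\Delta^+$ the set of positive roots and $\Phi$ the set of real roots. The group $W$ acts on $\mathfrak a=\Hom(Q,\mathbb R)$, with $s_\beta(x)=x-\beta(x)\beta^\vee$ for $\beta\in\Phi$. A subset $J\subseteq I$ is \emph{spherical} if $W_J$ is finite. Its longest element is then denoted by $w_{0,J}$.

Put $J(x)=\{i\mid\alpha_i(x)=0\}$ and
\[
D=\{x\in\mathfrak a\mid \alpha_i(x)\ge0\text{ for all }i,\ J(x)\text{ is spherical}\},\qquad \CA=W\cdot D.
\]
Then $\CA$ is the interior of the Tits cone. It is convex, $D$ is a fundamental domain, and the stabilizer of $x\in D$ is $W_{J(x)}$ \cite[Proposition 3.12]{Kac}. A point is \emph{regular} if no real root vanishes on it.

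The set of positive imaginary roots is $W$-stable, and $J$ supports an imaginary root exactly when it is not spherical \cite[Proposition 5.2, Theorem 5.6]{Kac}. For $c>0$ define
\[
\CA_c=\{x\in\CA\mid\gamma(x)>c\text{ for all positive imaginary roots }\gamma\},\qquad D_c=D\cap\CA_c.
\]
The set $\CA_c$ is convex and $W$-stable.

\begin{lemma}\label{lem:height}
\begin{enumerate}
\item Let $x\in\CA$ and $r\in\mathbb R$. Only finitely many $\alpha\in\Delta^+$ satisfy $\alpha(x)\le r$, and $x\in\CA_c$ for some $c>0$.
\item For each $c>0$ there is a constant $m$ such that $\hgt(\alpha)\le m(1+\alpha(x))$ for all $x\in D_c$ and $\alpha\in\Delta^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in D$ and $\epsilon>0$, and suppose that $J=\{i\mid\alpha_i(x)\le\epsilon\}$ is spherical. We claim that the inequality in (2) holds with $m$ depending only on $\epsilon$. The roots supported in $J$ have bounded height. Write any other positive root as $\alpha=\alpha'+\alpha''$, with $\alpha'$ supported in $J$ and $\alpha''$ in $I\setminus J$. The root $w_{0,J}\alpha$ is positive and $\hgt(w_{0,J}\alpha')=-\hgt(\alpha')$. Hence $\hgt(\alpha')\le\hgt(w_{0,J}\alpha'')$, which is at most a constant times $\hgt(\alpha'')$. Since $\epsilon\hgt(\alpha'')\le\alpha(x)$, the claim follows.

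For (1) we may assume $x\in D$, because an element of $W$ changes the signs of only finitely many roots. Take $\epsilon$ smaller than every nonzero $\alpha_i(x)$. The claim gives the finiteness, and $x\in\CA_\epsilon$.

For (2), choose a positive imaginary root $\gamma_J$ supported in each non-spherical $J$, and choose $\epsilon$ with $\epsilon\hgt(\gamma_J)\le c$ for all of them. Then $\{i\mid\alpha_i(x)\le\epsilon\}$ is spherical for every $x\in D_c$.
\end{proof}

\subsection{The group}
Let $G$ be the group of $\mathbb F_q$-points of the maximal Kac--Moody group of Mathieu and Rousseau. A set $\Psi\subseteq\Delta^+$ is \emph{closed} if it contains every root $a\alpha+b\beta$ with $\alpha,\beta\in\Psi$ and $a,b\in\BZ_{\ge1}$. It is an \emph{ideal} if this holds for $\alpha\in\Psi$ and $\beta\in\Delta^+$. We use the following facts from \cite[\S3]{Ro} and \cite[Chapter 8]{Ma18}.

\begin{enumerate}
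\item[(G1)] The group $G$ has a BN-pair with Weyl group $W$ and Borel subgroup $B=T\ltimes U$. Here $T$ is finite, $U$ is an open pro-$p$ subgroup, and $\#(BwB/B)=q^{\ell(w)}$.
\item[(G2)] Each closed $\Psi\subseteq\Delta^+$ defines a closed subgroup $U_\Psi$ of $U=U_{\Delta^+}$. There are finite sets $1\in X_\alpha\subseteq U$ such that, for any fixed order on the roots, each element of $U_\Psi$ is uniquely a product $\prod_{\alpha\in\Psi}u_\alpha$ with $u_\alpha\in X_\alpha$, and all these products lie in $U_\Psi$. The groups $U_{\{\hgt\ge n\}}$ form a basis of neighbourhoods of $1$.
\item[(G3)] If $\Psi$ is an ideal, then $U_\Psi$ is normal in $B$. If $\Psi$ is closed and $w\Psi\subseteq\Delta^+$, then $\dot wU_\Psi\dot w^{-1}=U_{w\Psi}$ for any representative $\dot w$ of $w$.
\end{enumerate}

For spherical $J$, the parabolic subgroup $P_J=BW_JB$ is compact and open. These subgroups generate $G$, so $G$ is unimodular.

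By (G2) we have $U_\Psi\cap U_{\Psi'}=U_{\Psi\cap\Psi'}$, and $[U_\Psi:U_{\Psi'}]=\prod_{\alpha\in\Psi\setminus\Psi'}\#X_\alpha$ whenever $\Psi'\subseteq\Psi$ has finite complement. A comparison of indices gives
\begin{equation}\label{eq:product}
U_{\Psi'\cup\Psi''}=U_{\Psi'}U_{\Psi''}
\end{equation}
if $\Psi'$, $\Psi''$ and their union are closed and cofinite in $\Delta^+$.

\subsection{The building}
Let $\CB$ be the quotient of $G\times D$ in which $(g,x)$ is identified with $(gh,x)$ for $h\in P_{J(x)}$. We embed $\CA$ into $\CB$ by $wx\mapsto(\dot w,x)$, and call its $G$-translates \emph{apartments}. Any two chambers lie in a common apartment. The intersection of two apartments is convex, and on it the two identifications with $\CA$ differ by an element of $W$ \cite[Chapter 4]{AB}. In particular, the segment $[x,z]$ is well defined for $x,z\in\CB$. Write $P_x$ for the stabilizer of $x$, and put $\CB_c=G\cdot\CA_c$.

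For $x\in\CA$ set
\[
\Psi(x)=\{\alpha\in\Delta\mid\alpha(x)>1\}.
\]
If $x\in D$, this is a cofinite ideal of $\Delta^+$ which is stable under $W_{J(x)}$. By (G3), the open subgroup $K_x=U_{\Psi(x)}$ is normal in $P_x$. We may therefore define $K_{gx}=gK_xg^{-1}$ for all $g\in G$. The groups $K_x$ with $x\in D$ form a basis of neighbourhoods of $1$. By Lemma \ref{lem:height}(2), only finitely many of them occur for $x\in D_c$.

\begin{proposition}\label{prop:factor}
\begin{enumerate}
\item If $x,y\in\CA$ and $\Psi(y)\subseteq\Psi(x)$, then $K_y\subseteq K_x$.
\item If $x,z\in\CB$ and $y\in[x,z]$, then $K_y=(K_y\cap K_x)(K_y\cap K_z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $y\in D$ and $x,z\in\CA$. Write $x=wx_0$ with $x_0\in D$. The set $\Psi'=\Psi(y)\cap\Psi(x)$ is closed and cofinite in $\Delta^+$, and $w^{-1}\Psi'\subseteq\Psi(x_0)\subseteq\Delta^+$. Thus $U_{\Psi'}\subseteq K_x$ by (G3), which proves (1). Likewise $U_{\Psi''}\subseteq K_z$ for $\Psi''=\Psi(y)\cap\Psi(z)$. Roots are linear functions, so $\Psi(y)=\Psi'\cup\Psi''$. Now apply \eqref{eq:product}.
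\end{proof}

\subsection{The Hecke algebra}\label{sec:hecke}
Let $R$ be a commutative $\BZ[1/p]$-algebra. Let $H=C_c^\infty(G,R)$, with convolution taken for the Haar measure with $\vol(U)=1$. We write $\equiv$ for congruence modulo $[H,H]$. As for $p$-adic groups \cite[\S1]{He}, $[H,H]$ is spanned by the differences between functions and their conjugates.

Let $e_x\in H$ be the idempotent $\vol(K_x)^{-1}\mathbf 1_{K_x}$. Proposition \ref{prop:factor}(2) yields
\begin{equation}\label{eq:markov}
e_xe_ye_z=e_xe_z\qquad\text{for }y\in[x,z].
\end{equation}
We define $\oH^c$ to be the span in $\oH$ of the translates $ge_x$, for $g\in G$ and $x\in\CB_c$. Every compact open subgroup $K$ contains some $K_x$, so the image of $C_c(G/K)$ lies in some $\oH^c$.

\section{A heat flow on the Tits cone}\label{sec:flow}

\subsection{Axial points}
\begin{definition}
A point $z\in\CA$ is \emph{axial} for $w\in W$ if, for each real root $\alpha$, the sequence $(\alpha(w^nz))_{n\in\BZ}$ either vanishes identically, or has no zero and changes sign at most once.
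\end{definition}

\begin{proposition}\label{prop:flow}
Let $w\in W$ and let $x\in\CA_c$ be regular. There are regular points $x=x_0,x_1,\dots,x_r$ of $\CA_c$ with $x_{j+1}\in[x_j,wx_j]$, and a point $z\in\CA_c$ which is axial for $w$, such that
\[
K_z\subseteq K_{x_r}\subseteq P_{x_r}\subseteq P_z.
\]
\end{proposition}

\subsection{Smoothing of sequences}
Fix $\theta\in(0,1)$. For a real sequence $(a_n)_{n\in\BZ}$ and an integer $t\ge0$, put
\[
a_i^{(t)}=\sum_{j=0}^t\binom tj\theta^j(1-\theta)^{t-j}a_{i+j},\qquad \delta_t=\frac1{2t+2}.
\]

\begin{lemma}\label{lem:seq}
For a given sequence, the following statements hold for all sufficiently large $t$.
\begin{enumerate}
\item If $a_n\ge1$ for all but finitely many $n$, then $a_i^{(t)}\ge1/2$ for all $i$.
\item If $a_n\le-1$ for $n\ll0$ and $a_n\ge1$ for $n\gg0$, then there is an index $i_0$, depending on $t$, such that $a^{(t)}_i\le-\delta_t$ for $i<i_0$ and $a^{(t)}_i\ge\delta_t$ for $i>i_0$.
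\end{enumerate}
\end{lemma}

\begin{proof}
The largest of the binomial weights tends to $0$, which proves (1). In case (2) the same argument gives $a^{(t)}_i\ge1/2$ for $i\ge0$ and $a^{(t)}_i\le-1/2$ for $i\le-t$.

The sequence $b_n=na_n$ satisfies the hypothesis of (1). The identity
\[
(t+1+i)\binom t{j-1}+i\binom tj=(i+j)\binom{t+1}j
\]
shows that
\[
\theta(t+1+i)\,a^{(t)}_{i+1}+(1-\theta)\,i\,a^{(t)}_i=b^{(t+1)}_i\ge1/2.
\]
For $-t-1\le i\le0$, the left side is a combination of $a^{(t)}_{i+1}$ and $-a^{(t)}_i$ with nonnegative coefficients of sum at most $t+1$. Hence $\max(a^{(t)}_{i+1},-a^{(t)}_i)\ge\delta_t$ for every $i\in\BZ$. Take $i_0$ to be the least $i$ with $a^{(t)}_i>-\delta_t$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flow}}
Put $x_t=((1-\theta)+\theta w)^tx$. For $\alpha\in\Phi$, the number $\alpha(x_t)$ is a polynomial in $\theta$ with nonzero constant term. So we can choose $\theta\in(0,1)$ such that every $x_t$ is regular.

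\textbf{Step 1: The oscillating roots.} Call a real root \emph{periodic} if its $\langle w\rangle$-orbit is finite. For such a root $\alpha$, let $\mu(\alpha)$ be the mean of the periodic sequence $\alpha(w^nx)$. Let $\Phi_0$ be the set of periodic roots with $\mu(\alpha)=0$. It is $w$-stable. Each orbit in $\Phi_0$ contains a root with opposite signs at $x$ and $wx$, so $\Phi_0$ is finite by Lemma \ref{lem:height}(1).

If $k$ is a common period of the roots in $\Phi_0$, then they all vanish at the point $\bar x=\frac1k\sum_{n=0}^{k-1}w^nx$ of $\CA$. Hence their reflections generate a finite group $W_0$, which is normalized by $w$. Let $\pr:\mathfrak a\to\mathfrak a$ be the average over $W_0$. It commutes with $w$. Set $x'=\pr(x)$ and $x_t'=\pr(x_t)$.

The roots in $\Phi_0$ vanish on the image of $\pr$. For any periodic root $\alpha$, the sequence $\alpha(w^nx')$ still has mean $\mu(\alpha)$: choose $k$ divisible by the period of $\alpha$ as well, and use $\pr(\bar x)=\bar x$.

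\textbf{Step 2: The other real roots.} Let $\alpha\in\Phi\setminus\Phi_0$ and $a_n=\alpha(w^nx')$, so that $a_i^{(t)}=\alpha(w^ix_t')$. By Lemma \ref{lem:height}(1), only finitely many real roots vanish at $x'$ or have different signs at $x'$ and $wx'$, and the nonzero values of roots at $x'$ are bounded away from $0$. Thus, outside finitely many $\langle w\rangle$-orbits, the sequence $(a_n)$ has constant sign and is bounded away from $0$ uniformly in $\alpha$. The same is then true of $a^{(t)}$. The remaining orbits are of three kinds.

\begin{itemize}
\item The root $\alpha$ is periodic. Then $a^{(t)}$ converges uniformly to $\mu(\alpha)\ne0$, because $|1-\theta+\theta\zeta|<1$ for every root of unity $\zeta\neq1$.
\end{itemize}
If $\alpha$ is not periodic, the roots $w^{-n}\alpha$ are distinct. So $(a_n)$ has finitely many sign changes, and $|a_n|\ge1$ for almost all $n$.
\begin{itemize}
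\item The signs at $+\infty$ and $-\infty$ agree. Then Lemma \ref{lem:seq}(1) applies to $\pm a$.
\item These signs differ. Then Lemma \ref{lem:seq}(2) applies to $\pm a$.
\end{itemize}

In the last case, suppose that the lemma applies to $a$, and consider the sequence $c_i=(1-s)a^{(t)}_i+sa^{(t)}_{i+1}$ for $s\in[0,1]$. We have $c_i\le-\delta_t$ for $i<i_0-1$ and $c_i\ge\delta_t$ for $i>i_0$. Moreover $c_{i_0-1}>0$ implies $c_{i_0}>0$. Each of these two terms is an affine function of $s$ with modulus at least $\delta_t$ at one endpoint of $[0,1]$. For $\eta\le1/2$, it therefore has modulus less than $\eta\delta_t$ on a set of measure at most $4\eta$.

Choose $\eta$ small in terms of the number of orbits of this kind. We obtain a constant $\kappa>0$ and, for every large $t$, a number $s\in[0,1]$ with the following properties. The point $y_t=(1-s)x_t+swx_t$ is regular, the point $z_t=\pr(y_t)$ is axial for $w$, and
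\begin{equation}\label{eq:gap}
|\alpha(z_t)|\ge\kappa/t\qquad\text{for all }\alpha\in\Phi\setminus\Phi_0.
\end{equation}
All the points $x_t,y_t,z_t$ lie in the convex hull of $Wx$, hence in $\CA_c$.

\textbf{Step 3: Comparison of $y_t$ and $z_t$.} The vector $y_t-z_t$ lies in $\ker(\pr)$. This space is spanned by the $\beta^\vee$ with $\beta\in\Phi_0$, and the roots in $\Phi_0$ separate its points. For $\beta\in\Phi_0$, the number $\beta(y_t-z_t)=\beta(y_t)$ tends to $\mu(\beta)=0$ exponentially fast. So $y_t-z_t$ is a combination of these $\beta^\vee$ with exponentially small coefficients.

There is a constant $m'$ such that
\[
|\alpha(\beta^\vee)|\le m'(1+|\alpha(z_t)|)\qquad\text{for all }\alpha\in\Delta,\ \beta\in\Phi_0.
\]
To see this, move $z_t$ into $D_c$ by an element of $W$. Then $\beta$ becomes one of the finitely many roots with spherical support, so $|\alpha(\beta^\vee)|$ is at most a constant times $|\hgt(\alpha)|$, and Lemma \ref{lem:height}(2) applies. We conclude that
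\begin{equation}\label{eq:close}
|\alpha(y_t)-\alpha(z_t)|\le\epsilon_t\,(1+|\alpha(z_t)|)\qquad\text{for all }\alpha\in\Delta,
\end{equation}
where $\epsilon_t\to0$ exponentially fast.

Fix $\epsilon\in(0,1)$ with $(1-\epsilon)x\in\CA_c$. Take $t$ large and put $z=(1-\epsilon)z_t$. This point is axial and lies in $\CA_c$. By \eqref{eq:gap} and \eqref{eq:close}, every real root that is positive at $z$ is positive at $y_t$. Hence $z$ lies in the closed chamber containing $y_t$, and $P_{y_t}\subseteq P_z$. By \eqref{eq:close}, $\alpha(z)>1$ implies $\alpha(y_t)>1$. Hence $K_z\subseteq K_{y_t}$ by Proposition \ref{prop:factor}(1). The sequence $x_0,\dots,x_t,y_t$ and the point $z$ have the required properties.\qed

\section{Newton decomposition and Howe's conjecture}\label{sec:newton}

\subsection{Standard cosets}
An element $b\in W$ is \emph{straight} if $\ell(b^n)=n\ell(b)$ for all $n\ge1$. A \emph{standard pair} $(J,b)$ consists of a spherical set $J$ and a straight element $b$ which permutes the simple roots indexed by $J$.

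\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item If $z\in D$ is axial for $w$ and $J=J(z)$, then $w\in bW_J$ for a standard pair $(J,b)$.
\item If $(J,b)$ is a standard pair, then $\lambda=\ell(b)$ on $P_J\dot bP_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The real roots vanishing at $z$ form the root system $\Phi_J$. It is $w$-stable because $z$ is axial. The shortest element $b$ of $wW_J$ therefore preserves the positive roots of $\Phi_J$, and so do its powers. It follows that $\ell(b^n)$ is the number of walls strictly separating $z$ from $b^nz=w^nz$. By axiality this number is $n\ell(b)$.

(2) Lengths add in the products $W_Jb=bW_J$, so $P_J\dot bP_J=P_J\cdot B\dot bB=B\dot bB\cdot P_J$. The $n$-th power of this set is $P_J\cdot B\dot b^nB$. Thus $n\ell(b)\le\ell(g^n)\le n\ell(b)+\ell(w_{0,J})$ for $g\in P_J\dot bP_J$.
\end{proof}

\subsection{The reduction step}
For $w\in W$ and $x\in\CA$, let $M(w,x)\subseteq\oH$ be the span of the $ge_x$ with $g\in\dot wP_x$. Note that $M(uwu^{-1},ux)=M(w,x)$ for $u\in W$. If $x$ is regular, let $L(w,x)$ be the number of walls separating $x$ from $wx$.

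\begin{lemma}\label{lem:step}
Let $x\in\CA$ and $y\in[x,wx]$ be regular. Then $L(w,y)\le L(w,x)$ and
\[
M(w,x)\subseteq M(w,y)+\sum_{w':\,L(w',y)<L(w,x)}M(w',y).
\]
Moreover, each element of $\dot wP_x$ is conjugate to an element of $\dot wP_y$ or of one of these sets $\dot w'P_y$.
\end{lemma}

\begin{proof}
Let $g\in\dot wP_x$, so that $y\in[x,gx]$. By \eqref{eq:markov},
\[
ge_x\equiv e_xge_x=e_xe_{gx}g=e_xe_ye_{gx}g=e_x(e_yge_x)\equiv e_yge_x\equiv ge_xe_y.
\]
The last function is a $\BZ[1/p]$-linear combination of the $gke_y$ with $k\in K_x$, and $gk\in\dot wP_x$.

We may assume $y\in D$, so that $P_y=B$. Choose $u\in W$ with $ux\in D$ and put $v=wu^{-1}$. There are $\ell(u)$ walls between $x$ and $y$, and $\ell(v)$ walls between $y$ and $wx$. Hence
\[
L(w,x)=\ell(v)+\ell(u)\ge\ell(w)=L(w,y).
\]
Now $\dot wP_x=\dot vB\dot u$. A Bruhat cell $B\dot w'B$ that meets this set has $w'=vu=w$ or $\ell(w')<\ell(v)+\ell(u)$. Finally, every element of $B\dot w'B$ is $B$-conjugate to an element of $\dot w'B$, and conjugation by $B$ fixes $e_y$.
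\end{proof}

\subsection{Generators of the cocenter}
\begin{theorem}\label{thm:gen}
Every element of $G$ is conjugate to an element of $P_J\dot bP_J$ for some standard pair $(J,b)$. For every $c>0$, the module $\oH^c$ is spanned by the functions $ge_z$, where $z\in D_c$, $(J(z),b)$ is a standard pair, and $g\in P_z\dot bP_z$.
\end{theorem}

\begin{proof}
Let $M\subseteq\oH^c$ be the span of these functions. We show by induction on $L(w,x)$ that $M(w,x)\subseteq M$ for all $w\in W$ and all regular $x\in\CA_c$.

Take $x_0,\dots,x_r$ and $z$ from Proposition \ref{prop:flow}. Applying Lemma \ref{lem:step} $r$ times and using the inductive hypothesis, we get $M(w,x)\subseteq M(w,x_r)+M$. The inclusions $K_z\subseteq K_{x_r}\subseteq P_{x_r}\subseteq P_z$ give $M(w,x_r)\subseteq M(w,z)$. After moving $z$ into $D$, Lemma \ref{lem:standard}(1) shows that $M(w,z)\subseteq M$. The same induction, with the last assertion of Lemma \ref{lem:step}, conjugates every element of $\dot wP_x$ into some $P_J\dot bP_J$. With the Bruhat decomposition, this proves the first statement.

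It remains to see that these $M(w,x)$ span $\oH^c$. By conjugation, $\oH^c$ is spanned by the $ge_x$ with $x\in D_c$. Let $\rho\in\mathfrak a$ take the value $1$ on every simple root, and put $x'=(1-\epsilon)x+\eta\rho$ with $0<\eta\ll\epsilon\ll1$. Then $x'\in D_c$ is regular. Since $\Delta^+\setminus\Psi(x)$ is finite, we have $\Psi(x')\subseteq\Psi(x)$. So $ge_x$ is a linear combination of functions $g'e_{x'}$. By the Bruhat decomposition, each of them lies in some $M(w,x')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:gen} and Lemma \ref{lem:standard}(2), the function $\lambda$ is integer-valued, and $G_n$ is the union of the conjugates of the open sets $P_J\dot bP_J$ with $\ell(b)=n$. So the $G_n$ partition $G$ into open and closed invariant sets, and $\oH=\bigoplus_n\oH_n$.

Each generator in Theorem \ref{thm:gen} is supported in $G_{\ell(b)}$. For a given $n$ there are finitely many standard pairs with $\ell(b)=n$, the sets $P_J\dot bP_J$ are compact, and only finitely many groups $K_z$ occur for $z\in D_c$. Hence only finitely many of the generators are supported in $G_n$.
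\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $n_0$ be the maximum of $\ell$ on $\Omega$. Since $\lambda\le\ell$, all conjugates of $\Omega$ lie in the closed set $\bigcup_{n\le n_0}G_n$. The distributions in question are thus linear forms on $\oH$ that vanish on $\oH_n$ for $n>n_0$. Choose $c$ such that $\oH^c$ contains the image of $C_c(G/K)$. By Theorem \ref{thm:B}, the restriction of such a form to $C_c(G/K)$ is determined by its values on the finite-dimensional space $\bigoplus_{n\le n_0}(\oH^c\cap\oH_n)$.
\end{proof}

\section{Discrete series}\label{sec:ds}

In this section the coefficients are complex. Let $(\pi,V)$ be a discrete series representation with formal degree $d$. We use the Schur orthogonality relations \cite[Chapter 14]{Di}, in particular
\begin{equation}\label{eq:schur}
d\int_G|\langle u,gv\rangle|^2\,dg=\|u\|^2\|v\|^2\qquad(u,v\in V).
\end{equation}
Let $K$ be a compact open subgroup. As $\pi'$ runs over the discrete series and $u$ over an orthonormal basis of $(\pi')^K$, the functions $d(\pi')^{1/2}\langle u,gu\rangle$ are orthonormal in $L^2(G)$. Bessel's inequality for $\mathbf 1_K$ gives
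\begin{equation}\label{eq:bessel}
\sum_{\pi'}d(\pi')\dim(\pi')^K\le\vol(K)^{-1}.
\end{equation}
In particular, $V^K$ is finite-dimensional. We fix $c>0$, a point $x_0\in D_c$ and a unit vector $v\in V^{K_{x_0}}$.

\subsection{A cocompact complex}
Two points of $\CA_c$ lie in the same \emph{cell} if each of the functions $\alpha$ and $\alpha-1$, for $\alpha\in\Delta$, has the same sign ($+$, $0$ or $-$) at both points. The cells of $\CB_c$ are the $G$-translates of these convex sets. By Lemma \ref{lem:height}(2), they form finitely many $G$-orbits.

The groups $P_x$ and $K_x$ are constant on a cell $\sigma$, and we denote them by $P_\sigma$ and $K_\sigma$. Write $\tau\le\sigma$ if $\tau$ lies in the closure of $\sigma$, taken in an apartment containing $\sigma$. In that case $P_\sigma\subseteq P_\tau$ and $K_\tau\subseteq K_\sigma$. The stabilizer of a cell fixes it pointwise, so we can choose points $z_\sigma\in\sigma$ with $z_{g\sigma}=gz_\sigma$.

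Let $\Sigma$ be the simplicial complex whose $i$-simplices are the chains of cells $\bs=(\sigma_0<\dots<\sigma_i)$. It is locally finite and has finitely many $G$-orbits of simplices. The stabilizer of $\bs$ is $P_\bs=P_{\sigma_i}$. Put $K_\bs=K_{\sigma_i}$, and let $e_\bs$ be the orthogonal projection of $V$ onto $V_\bs=V^{K_\bs}$. If $\bt$ is a face of $\bs$, then $V_\bs\subseteq V_\bt$. We thus obtain a chain complex
\[
F_i=\bigoplus_{\dim\bs=i}\bs\otimes V_\bs .
\]
Its differential $\partial$ extends to a bounded operator on the Hilbert space completion $\oF=\bigoplus_i\oF_i$. As a unitary representation,
\[
\oF_i=\bigoplus_{\bs\in G\backslash\Sigma,\ \dim\bs=i}\Ind_{P_\bs}^GV_\bs .
\]
Applying \eqref{eq:schur} to an orthonormal basis of $V_\bs$, we find
\begin{equation}\label{eq:sum}
\sum_{\bt\in G\bs}\|e_\bt u\|^2=\frac{\dim V_\bs}{d\,\vol(P_\bs)}\,\|u\|^2\qquad(u\in V).
\end{equation}
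Hence the augmentation $\varepsilon:\oF_0\to V$, $\sigma\otimes u\mapsto u$, is bounded, with adjoint $u\mapsto\sum_\sigma\sigma\otimes e_\sigma u$.

\begin{theorem}\label{thm:harmonic}
The space $\ker\partial\cap\ker\partial^*$ of harmonic chains in $\oF$ is concentrated in degree $0$, and it is unitarily equivalent to $V$.
\end{theorem}

\subsection{Bounded contractions}
\begin{lemma}\label{lem:contraction}
For each $x\in\CB_c$ there is an operator $k_x(\bs)=\sum_\bt k_x(\bs,\bt)\,\bt$ of degree one on the integral chains of $\Sigma$, with the following properties.
\begin{enumerate}
\item We have $\partial k_x+k_x\partial=1$ in positive degrees, and $\partial k_x(\sigma)=\sigma-\sigma(x)$ in degree $0$, where $\sigma(x)$ is the cell containing $x$.
\item We have $k_{gx}(g\bs,g\bt)=k_x(\bs,\bt)$ for $g\in G$.
\item There is a constant $C$ with $|k_x(\bs,\bt)|\le C$ for all $x,\bs,\bt$.
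\item If $k_x(\bs,\bt)\ne0$, then $K_\bt=(K_\bt\cap K_x)(K_\bt\cap K_\bs)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_0,\dots,y_j\in\CB_c$ be points of an apartment, and let $\varphi$ be the affine map from the standard $j$-simplex to this apartment with vertices $y_0,\dots,y_j$. Intersect the open faces of the simplex with the sets $\varphi^{-1}(\sigma)$. By Lemma \ref{lem:height}(1), the nonempty intersections are the open faces of a finite subdivision into convex polytopes. Sending each of them to its cell $\sigma$ preserves the order. This defines a simplicial map from the barycentric subdivision to $\Sigma$. Let $[y_0,\dots,y_j]$ be the image of the fundamental chain. The construction is compatible with faces, so
\[
\partial[y_0,\dots,y_j]=\sum_l(-1)^l[y_0,\dots,\widehat{y_l},\dots,y_j].
\]
Each cell has fewer than $2^{j+1}$ preimages, so all coefficients of this chain have modulus at most $2^{(j+1)^2}$.

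Let $\bs=(\sigma_0<\dots<\sigma_i)$. For the points $z_{\sigma_0},\dots,z_{\sigma_i}$ the subdivision is trivial, and an open face with last vertex $l$ is mapped into $\sigma_l$. The last vertex map has degree one, so $[z_{\sigma_0},\dots,z_{\sigma_i}]=\bs$. Now put
\[
k_x(\bs)=[x,z_{\sigma_0},\dots,z_{\sigma_i}].
\]
This does not depend on the choice of an apartment containing $x$ and $\sigma_i$. Properties (1)--(3) follow, since $\Sigma$ has finite dimension. If $k_x(\bs,\bt)\neq0$, then the largest cell of $\bt$ meets a segment $[x,z]$ with $z$ in one of the $\sigma_l$. As $K_z\subseteq K_\bs$, property (4) follows from Proposition \ref{prop:factor}(2).
\end{proof}

\subsection{Averaging}
For $g\in G$ let $Q_g$ be the projection $u\mapsto\langle u,gv\rangle\,gv$. By \eqref{eq:schur}, $d\int_GQ_g\,dg=1$ in the weak sense. The $Q_g$ are positive, so Lemma \ref{lem:contraction}(3) shows that
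\[
h_{\bt\bs}=d\int_Gk_{gx_0}(\bs,\bt)\,Q_g\,dg
\]
is an operator on $V$ of norm at most $C$. By Lemma \ref{lem:contraction}(2), $h_{g\bt,g\bs}=g\,h_{\bt\bs}\,g^{-1}$.

\begin{lemma}\label{lem:average}
If $u\in V_\bs$, then $h_{\bt\bs}u\in V_\bt$ and $\|h_{\bt\bs}u\|\le C\|e_\bt u\|$.
\end{lemma}

\begin{proof}
Let $e'$ be the projection onto the vectors fixed by $K'=K_\bt\cap K_\bs$. Suppose that $k_{gx_0}(\bs,\bt)\neq0$. By Lemma \ref{lem:contraction}(4), $K_\bt$ is the product, in either order, of the group $K'$, which fixes $u$, and the group $K_\bt\cap K_{gx_0}$, which fixes $gv$. Hence
\[
\langle u,gv\rangle=\langle e_\bt u,gv\rangle,\qquad e'gv=e_\bt gv.
\]
The first equality gives $h_{\bt\bs}u=h_{\bt\bs}e_\bt u$, and hence the estimate. The second gives $e'h_{\bt\bs}u=e_\bt h_{\bt\bs}u\in V_\bt$. Finally, $K'$ fixes $\bs$ and $\bt$, so it commutes with $h_{\bt\bs}$. Therefore $h_{\bt\bs}u=e'h_{\bt\bs}u$.
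\end{proof}

By Lemma \ref{lem:average} and \eqref{eq:sum}, the formula $h(\bs\otimes u)=\sum_\bt\bt\otimes h_{\bt\bs}u$ defines an equivariant map $h:F_i\to\oF_{i+1}$. Define also
\[
\iota:V\longrightarrow\oF_0,\qquad u\longmapsto\sum_\sigma\sigma\otimes d\int_{\{g\mid gx_0\in\sigma\}}Q_gu\,dg.
\]
The component at $\sigma$ lies in $V_\sigma$ and has norm at most $\|e_\sigma u\|$, so $\iota$ is bounded. Integrate Lemma \ref{lem:contraction}(1) against $d\,Q_g$, one coefficient at a time. As $\Sigma$ is locally finite, we obtain
\begin{equation}\label{eq:homotopy}
\partial h+h\partial=1\ \text{ on }F_i\ (i>0),\qquad \partial h=1-\iota\varepsilon\ \text{ on }F_0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:harmonic}}
We do not know that $h$ is bounded, but unimodularity provides a substitute. Let $a=(a_{\bt\bs})$ be any $G$-equivariant matrix with entries $a_{\bt\bs}\in\Hom(V_\bs,V_\bt)$. With Hilbert--Schmidt norms,
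\begin{equation}\label{eq:transport}
\sum_{\bs\in G\backslash\Sigma}\frac1{\vol(P_\bs)}\sum_{\bt\in\Sigma}\|a_{\bt\bs}\|^2
=\sum_{(\bs,\bt)\in G\backslash(\Sigma\times\Sigma)}\frac{\|a_{\bt\bs}\|^2}{\vol(P_\bs\cap P_\bt)}.
\end{equation}
The right side is unchanged when $a$ is replaced by its adjoint. So the columns of $a$ are square summable if and only if its rows are.

In particular, the rows of $h$ are square summable. For $\xi\in\oF$, each coordinate of $h\xi$ is therefore defined and depends continuously on $\xi$. The identities \eqref{eq:homotopy} extend to $\oF$ coordinate by coordinate.

Let $\Pi$ be the orthogonal projection onto the harmonic chains. It is bounded and equivariant, so the matrix $h\Pi$ has square summable rows, hence square summable columns. Let $f\in F_i$ and $\xi=\Pi f$. Then $h\xi\in\oF_{i+1}$, and thus $\Pi\partial h\xi=0$. Since also $\partial\xi=0$, equation \eqref{eq:homotopy} gives $\xi=0$ if $i>0$, and $\xi=\Pi\iota\varepsilon\xi$ if $i=0$.

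By density, $\Pi$ vanishes in positive degrees and $\varepsilon$ is injective on the image of $\Pi$. This image is nonzero, since $\varepsilon\partial=0$ implies that it contains $\varepsilon^*V$. As $V$ is irreducible, the polar decomposition of $\varepsilon$ identifies the image of $\Pi$ with $V$.\qed

\subsection{Proof of Theorem \ref{thm:C}}
By Theorem \ref{thm:harmonic}, the operator $\partial+\partial^*:\oF_{\mathrm{even}}\to\oF_{\mathrm{odd}}$ has dense image, and its kernel is equivalent to $V$. Its polar decomposition gives the required equivalence
\begin{equation}\label{eq:index}
\oF_{\mathrm{even}}\cong V\oplus\oF_{\mathrm{odd}}.
\end{equation}

(1) For a bounded equivariant operator $a$ on $\oF$, put
\[
\tau(a)=\sum_{\bs\in G\backslash\Sigma}\vol(P_\bs)^{-1}\tr(a_{\bs\bs}).
\]
By \eqref{eq:transport}, $\tau(a^*a)=\tau(aa^*)$. Apply this to the partial isometry behind \eqref{eq:index}. It shows that $\tau(\Pi)$ is the alternating sum of the numbers $\dim V_\bs/\vol(P_\bs)$.

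On the other hand, let $A$ be the sum of these numbers over the orbits of vertices. Then $\tau(\varepsilon^*\varepsilon)=A$, and $\varepsilon\varepsilon^*=A/d$ by \eqref{eq:sum}. Hence $\Pi=(d/A)\,\varepsilon^*\varepsilon$ and $\tau(\Pi)=d$. We have proved that
\begin{equation}\label{eq:degree}
d(\pi)=\sum_{\bs\in G\backslash\Sigma}(-1)^{\dim\bs}\,\frac{\dim V_\bs}{\vol(P_\bs)}.
\end{equation}
Since $\vol(P_J)=\vol(B)\sum_{w\in W_J}q^{\ell(w)}$, statement (1) follows.

(2) By (1), every formal degree is at least $(N_q\vol(B))^{-1}$. Insert this bound into \eqref{eq:bessel}.

(3) Let $\chi_\bs$ be the character of $P_\bs$ on $V_\bs$, extended by zero to $G$. Put
\[
f_\pi=\sum_{\bs\in G\backslash\Sigma}(-1)^{\dim\bs}\vol(P_\bs)^{-1}\,\overline{\chi_\bs}.
\]
This function is supported in $G_0$, and $f_\pi(1)=d(\pi)$ by \eqref{eq:degree}. Let $(\pi',V')$ be a discrete series representation. By \eqref{eq:sum} for $V'$, every $P_\bs$-map $V_\bs\to V'$ extends to a bounded $G$-map $\Ind_{P_\bs}^GV_\bs\to V'$. Therefore
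\begin{align*}
\tr\pi'(f_\pi)&=\sum_{\bs\in G\backslash\Sigma}(-1)^{\dim\bs}\dim\Hom_{P_\bs}(V_\bs,V')\\
&=\dim\Hom_G(\oF_{\mathrm{even}},V')-\dim\Hom_G(\oF_{\mathrm{odd}},V').
\end{align*}
By \eqref{eq:index} this equals $\delta_{\pi,\pi'}$.\qed

\subsection{Further directions}
The following questions are not settled here.
\begin{itemize}
\item \textbf{Bases at positive depth.} Theorem \ref{thm:gen} gives finitely many generators for each Newton component, but not the relations between them. A basis extending that of \cite{HS} remains to be found.
\item \textbf{Density of characters.} For $p$-adic groups, the characters of admissible representations separate the complex cocenter. We do not know whether this holds in indefinite type, even at the Iwahori level for $E_{10}$.
\item \textbf{Other groups acting on buildings.} The root subgroups enter the proofs only through the construction of the $K_x$ and Proposition \ref{prop:factor}. It would be interesting to know which strongly transitive groups on locally finite buildings admit such a family of subgroups.
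\end{itemize}

\begin{thebibliography}{Ma21}

\bibitem[AB]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BM]{BM} D. Barbasch and A. Moy, \emph{A new proof of the Howe conjecture}, J. Amer. Math. Soc. 13 (2000).

\bibitem[BS]{BS} M. Bestvina and G. Savin, \emph{Bounded contractions for affine buildings}, arXiv:1708.03707.

\bibitem[Cl]{Cl} L. Clozel, \emph{Orbital integrals on $p$-adic groups: a proof of the Howe conjecture}, Ann. of Math. 129 (1989).

\bibitem[Di]{Di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem[DJ]{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and of their automorphism groups}, Invent. Math. 150 (2002).

\bibitem[He]{He} X. He, \emph{Cocenters of $p$-adic groups, I: Newton decomposition}, Forum Math. Pi 6 (2018).

\bibitem[HN]{HN} X. He and S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014).

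\bibitem[HS]{HS} X. He and F. Schremmer, \emph{Cocenter of Hecke algebras of Kac-Moody groups}, arXiv:2609.12385.

\bibitem[Ho]{Ho} R. Howe, \emph{Two conjectures about reductive $p$-adic groups}, Proc. Sympos. Pure Math. 26, Amer. Math. Soc., 1973.

\bibitem[HR]{HR} K. Hristova and D. Rumynin, \emph{Kac-Moody groups and cosheaves on Davis building}, arXiv:1704.07880.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Kr]{Kr} D. Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. 3 (2009).

\bibitem[Ma18]{Ma18} T. Marquis, \emph{An Introduction to Kac--Moody Groups over Fields}, European Mathematical Society, 2018.

\bibitem[Ma21]{Ma21} T. Marquis, \emph{Cyclically reduced elements in Coxeter groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem[Me]{Me} R. Meyer, \emph{Homological algebra for Schwartz algebras of reductive $p$-adic groups}, in: Noncommutative Geometry and Number Theory, Vieweg, 2006.

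\bibitem[MS]{MS} R. Meyer and M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. 647 (2010).

\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).

\bibitem[OS]{OS} E. Opdam and M. Solleveld, \emph{Resolutions of tempered representations of reductive $p$-adic groups}, J. Funct. Anal. 265 (2013).

\bibitem[Ro]{Ro} G. Rousseau, \emph{Groupes de Kac-Moody d\'eploy\'es sur un corps local, II. Masures ordonn\'ees}, Bull. Soc. Math. France 144 (2016).

\bibitem[SS]{SS} P. Schneider and U. Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES 85 (1997).

\bibitem[Vi]{Vi} M.-F. Vign\'eras, \emph{On formal dimensions for reductive $p$-adic groups}, in: Festschrift in Honor of I. I. Piatetski-Shapiro, Part I, Weizmann, 1990.

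\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\end{thebibliography}

\end{document}
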